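\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,vmargin={3cm,3cm},hmargin={2.3cm,2.3cm}]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bT}{\mathbf{T}}

\title{\bf The Last Car Equations by Differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Contat's ``last car'' equations for planar quadrangulations and triangulations, with zero or one boundary. We differentiate Tutte's equation in each of its two variables and make one explicit substitution. No encoding by trees is needed, and Tutte's equation is never solved.
\end{abstract}

\section{Introduction}

The enumeration of planar maps goes back to Tutte \cite{Tut63,Tut68}, who obtained functional equations by deleting the root edge. Contat \cite{Con} found first-order differential equations for quadrangulations and triangulations in which the boundary length, essential to Tutte's approach, has disappeared. The aim of this note is to show that her equations follow from root-edge deletion in a few lines.

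\paragraph{Maps and their enumeration.}
A \emph{map} is a finite connected graph, with loops and multiple edges allowed, embedded in the oriented sphere and considered up to orientation-preserving homeomorphism. Maps are rooted at an oriented edge. The face on the right of this edge is the \emph{external face}, and its degree is the \emph{boundary length}. Choosing the root amounts to marking the corner of the external face where the root edge starts. We also allow the \emph{vertex map}, which has one vertex, one corner and boundary length $0$. A \emph{quadrangulation} (resp.\ \emph{triangulation}) is a map whose faces all have degree $4$ (resp.\ $3$). We add the words \emph{with a boundary} when the degree of the external face is left free.

Contat's proof encodes a map by its peeling tree, lowers the labels along a marked branch and cuts the result into a sequence of smaller trees, following an idea of Lackner and Panholzer for parking functions \cite{LP}. As she notes in \cite[Section 4]{Con}, one can also check the equations against the known counting formulas. These formulas must then be proved first, either by a bijection with trees \cite{CV,Sch97,DS} or by the quadratic method \cite{Bro,Tut68,BMJ}. The latter writes Tutte's equation as $K^2=\Delta$, with $\Delta$ a polynomial in the boundary variable $y$. It then constructs an implicit series $Y$ which cancels $K$, eliminates $Y$ between the equations $\Delta=0$ and $\partial_y\Delta=0$, and solves the resulting algebraic equation.

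\paragraph{Differentiating Tutte's equation.}
From the quadratic method we borrow the square $K^2=\Delta$ and the idea of cancelling $K$. Differentiating in the size variable is not new either. The closest argument we know is that of Bernardi and Bousquet-M\'elou \cite[Section 3.1.2]{BBM}, who follow Tutte's work on colorings. They use the fact that $Y$ also cancels this derivative of $\Delta$ to obtain a differential system for auxiliary series. Schaeffer \cite{Sch23} uses the derivative of the solution to explain singular exponents.

Our observation is that, when maps are counted by vertices, this derivative \emph{hands us} the series $Y$. It is $1/(1-f')$, where $f$ counts the maps without boundary. Contat's equation for quadrangulations is then just the identity $\partial_y\Delta=0$ at $y=Y$, and triangulations require only a small change. Thus there is no implicit series to construct, nothing to eliminate and nothing to solve. The only fact that we take for granted is Euler's formula.

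\paragraph{Quadrangulations.}
For $n\geq3$, let $Q_n$ count the quadrangulations with $n$ vertices, and put $Q_2=1$. Write $\fQ=\sum_{n\geq2}Q_nx^n$. Throughout, $F^\bullet$ stands for $x\,\partial_xF$.

\begin{theorem}[{\cite[Theorem 1]{Con}}]\label{thm:quad}
The series $\fQ$ satisfies
\begin{equation}\label{eq:quad}
\fQ^\bullet=2x^2+6x\,\frac{\fQ^\bullet-\fQ}{1-\fQ^\bullet/x}.
\end{equation}
For a series of the form $\sum_{n\geq2}Q_nx^n$, this equation is equivalent to $Q_2=1$ together with
\begin{equation}\label{eq:quad-rec}
nQ_n=\sum_{k=2}^{n-1}k(n+1-k)\,Q_kQ_{n+1-k}+(4n-10)\,Q_{n-1}\qquad(n\geq3).
\end{equation}
In particular it characterizes $\fQ$.
\end{theorem}

Let $\bQ(x,y)$ count quadrangulations with a boundary, with $x$ marking vertices and $y$ marking half the boundary length. This length is even, since the face degrees add up to twice the number of edges. The same computation gives Contat's equation with one boundary:
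\begin{equation}\label{eq:quad-bd}
\bQ^\bullet=x+6y\,\bQ^\bullet\,\frac{\fQ^\bullet-\fQ}{1-\fQ^\bullet/x}+2xy\left(3\bQ^\bullet-2\bQ-y\,\partial_y\bQ\right).
\end{equation}

\paragraph{Triangulations.}
For $n\geq3$, let $T_n$ count the triangulations with $n$ vertices. Put $T_2=1$ and $\fT=\sum_{n\geq2}T_nx^n$.

\begin{theorem}[{\cite[Theorem 2]{Con}}]\label{thm:tri}
The series $\fT$ satisfies
\begin{equation}\label{eq:tri}
3\fT^\bullet-4\fT=2\,\frac{\fT^\bullet-\fT}{1-\fT^\bullet/x}.
\end{equation}
For a series of the form $\sum_{n\geq2}T_nx^n$, this equation is equivalent to
\begin{equation}\label{eq:tri-rec}
(n-2)\,T_n=\sum_{k=2}^{n-1}(3k-4)(n+1-k)\,T_kT_{n+1-k}\qquad(n\geq3).
\end{equation}
Together with $T_2=1$, it therefore characterizes $\fT$.
\end{theorem}

Let $\bT(x,y)$ count triangulations with a boundary, with $x$ marking vertices and $y$ marking the whole boundary length. We also recover from \cite{Con} the equation
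\begin{equation}\label{eq:tri-bd}
6\bT^\bullet-2y\,\partial_y\bT-6\bT+y\,\partial_y(y\bT)
=\frac{4y}{x}\,\bT^\bullet\,\frac{\fT^\bullet-\fT}{1-\fT^\bullet/x}+y\left(4\bT^\bullet-3\bT-y\,\partial_y\bT\right).
\end{equation}
Quadrangulations are treated in Section \ref{sec:quad} and triangulations in Section \ref{sec:tri}.

\section{Differentiating Tutte's equation for quadrangulations}\label{sec:quad}

\subsection{Deleting the root edge}\label{sec:tutte}

We begin with Tutte's classical equation, and recall its proof for completeness.

\medskip
\noindent\fbox{\parbox{0.97\linewidth}{\textbf{Tutte's equation for quadrangulations.}
The series $\bQ$ belongs to $\mathbb{Z}[y][[x]]$, is of the form $x+O(x^2)$, and satisfies
\begin{equation}\label{eq:tutte-quad}
y^2\bQ^2+(1-y)\,\bQ=x-(x-\fQ)\,y.
\end{equation}}}
\medskip

By Euler's formula, a quadrangulation with $n$ vertices and boundary length $2p$ has $2n-p-2$ edges. So there are finitely many such maps for each $n$, and only the vertex map for $n=1$. This proves the first two claims.

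Now write $\bQ=\sum_{p\geq0}\bQ^{(p)}y^p$, so that $\bQ^{(0)}=x$. Delete the root edge of a quadrangulation with boundary length $2p\geq2$. There are two cases.
\begin{itemize}
\item The edge has an inner face on its left. This face merges with the external one, and the boundary length becomes $2p+2$. We mark the corner where the edge started. To go back, draw an edge in the external face from the marked corner to the corner three steps further along the boundary.
\item The edge has the external face on both sides, and is therefore a bridge. We get an ordered pair of quadrangulations whose boundary lengths add up to $2p-2$, each marked at the corner where the edge was attached. To go back, join the two marked corners.
\end{itemize}
Hence
\[
\bQ^{(p)}=\bQ^{(p+1)}+\sum_{i+j=p-1}\bQ^{(i)}\bQ^{(j)}\qquad(p\geq1).
\]
A quadrangulation with boundary length $4$ is an ordinary quadrangulation, so the case $p=1$ gives $\bQ^{(1)}=\bQ^{(2)}+x^2=\fQ$. Multiplying by $y^{p+1}$ and summing over $p\geq1$, we get $y(\bQ-x)=\bQ-x-y\fQ+y^2\bQ^2$, which is \eqref{eq:tutte-quad}.

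\subsection{Quadrangulations without boundary}\label{sec:main}

We now prove Theorem \ref{thm:quad}. Put $K=1-y+2y^2\bQ$. Completing the square in \eqref{eq:tutte-quad} gives
\begin{equation}\label{eq:sq-quad}
K^2=(1-y)^2+4xy^2-4(x-\fQ)\,y^3.
\end{equation}
Differentiate \eqref{eq:tutte-quad} in $x$ and \eqref{eq:sq-quad} in $y$:
\begin{align}
K\,\partial_x\bQ&=1-(1-\fQ')\,y,\label{eq:dx-quad}\\
K\,\partial_yK&=y-1+4xy-6(x-\fQ)\,y^2.\label{eq:dy-quad}
\end{align}
Then substitute
\[
y=Y:=\frac1{1-\fQ'}\in\mathbb{Z}[[x]],
\]
which is allowed because the coefficient of each power of $x$ is a polynomial in $y$. The right side of \eqref{eq:dx-quad} vanishes, while $\partial_x\bQ$ becomes a series with constant term $1$. So $K(x,Y)=0$, and the right side of \eqref{eq:dy-quad} vanishes as well. After division by $Y$, this says that
\[
\fQ'+4x=6\,\frac{x-\fQ}{1-\fQ'}=6x+6\,\frac{\fQ^\bullet-\fQ}{1-\fQ'}.
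\]
Multiplying by $x$ gives \eqref{eq:quad}.

Finally, for any series $\fQ=\sum_{n\geq2}Q_nx^n$, clearing the invertible denominator shows that \eqref{eq:quad} is equivalent to
\begin{equation}\label{eq:poly-quad}
\fQ'=2x+(\fQ')^2+4x\fQ'-6\fQ.
\end{equation}
Neither side has a constant term. The coefficient of $x$ gives $Q_2=1$, and that of $x^{n-1}$ gives \eqref{eq:quad-rec} for $n\geq3$. These relations determine the $Q_n$ one after the other, and Theorem \ref{thm:quad} is proved.\qed

\subsection{Quadrangulations with one boundary}\label{sec:quad-bd}

Equation \eqref{eq:quad-bd} is the quotient of \eqref{eq:dy-quad} by \eqref{eq:dx-quad}. To see this, put $H=(\fQ^\bullet-\fQ)Y$, so that $(x-\fQ)Y=x+H$. The right side of \eqref{eq:dy-quad} is quadratic in $y$ and vanishes at $Y$. Comparing constant and leading coefficients, it equals
\[
(1-y/Y)\bigl(6(x+H)y-1\bigr).
\]
The first factor is $K\,\partial_x\bQ$ by \eqref{eq:dx-quad}. Since $K\neq0$ and $\mathbb{Z}[y][[x]]$ is an integral domain, we may cancel $K$ and obtain
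\[
-1+4y\bQ+2y^2\partial_y\bQ=\partial_yK=\bigl(6(x+H)y-1\bigr)\,\partial_x\bQ.
\]
Multiplying by $x$ and rearranging gives \eqref{eq:quad-bd}.\qed

\section{Differentiating Tutte's equation for triangulations}\label{sec:tri}

\subsection{Deleting the root edge}

Only one exponent changes in Tutte's equation.

\medskip
\noindent\fbox{\parbox{0.97\linewidth}{\textbf{Tutte's equation for triangulations.}
The series $\bT$ belongs to $\mathbb{Z}[y][[x]]$, is of the form $x+O(x^2)$, and satisfies
\begin{equation}\label{eq:tutte-tri}
y^3\bT^2+(1-y)\,\bT=x-(x-\fT)\,y.
\end{equation}}}
\medskip

A triangulation with $n$ vertices and boundary length $p$ has $3n-p-3$ edges, which gives the first two claims as before. Write $\bT=\sum_{p\geq0}\bT^{(p)}y^p$, with $\bT^{(0)}=x$. The two cases of Section \ref{sec:tutte}, with two steps along the boundary instead of three, give
\[
\bT^{(p)}=\bT^{(p+1)}+\sum_{i+j=p-2}\bT^{(i)}\bT^{(j)}\qquad(p\geq1).
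\]
(When $p=1$, the root edge is a loop around the rest of the map.) Taking $p=1$ and $p=2$, we find $\bT^{(1)}=\bT^{(2)}=\bT^{(3)}+x^2=\fT$. Multiplying by $y^{p+1}$ and summing yields \eqref{eq:tutte-tri}.

\subsection{Triangulations without boundary}

This time put $K=1-y+2y^3\bT$, $Y=1/(1-\fT')$ and $H=(\fT^\bullet-\fT)Y$, so that $(x-\fT)Y=x+H$. Completing the square in \eqref{eq:tutte-tri} gives
\begin{equation}\label{eq:sq-tri}
K^2=(1-y)^2+4xy^3-4(x-\fT)\,y^4.
\end{equation}
Differentiate \eqref{eq:tutte-tri} in $x$. To \eqref{eq:sq-tri}, apply the operator $(1-y)\partial_y+2$, which kills $(1-y)^2$, and divide by $4y^2$. We get
\begin{align}
K\,\partial_x\bT&=1-(1-\fT')\,y,\label{eq:dx-tri}\\
K\,\bigl((3-2y)\bT+y(1-y)\,\partial_y\bT\bigr)&=3x-(5x-4\fT)\,y+2(x-\fT)\,y^2.\label{eq:dy-tri}
\end{align}
As in Section \ref{sec:main}, the first identity forces $K(x,Y)=0$, so the right side of the second vanishes at $y=Y$. After division by $Y$, this says that
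\[
0=3x(1-\fT')-5x+4\fT+2(x+H)=2H-(3\fT^\bullet-4\fT),
\]
which is \eqref{eq:tri}.

For any series $\fT=\sum_{n\geq2}T_nx^n$, clearing the denominator turns \eqref{eq:tri} into the equivalent equation
\[
\fT^\bullet-2\fT=(3\fT^\bullet-4\fT)\,\fT'.
\]
Both sides are $O(x^3)$, and the coefficient of $x^n$ gives \eqref{eq:tri-rec} for $n\geq3$. This determines every $T_n$ from $T_2$, and Theorem \ref{thm:tri} is proved.\qed

\subsection{Triangulations with one boundary}

We argue as in Section \ref{sec:quad-bd}. The right side of \eqref{eq:dy-tri} vanishes at $Y$, so it equals $(1-y/Y)\bigl(3x-2(x+H)y\bigr)$. Using \eqref{eq:dx-tri} and cancelling $K$, we find
\[
(3-2y)\bT+y(1-y)\,\partial_y\bT=\bigl(3x-2(x+H)y\bigr)\,\partial_x\bT,
\]
or equivalently
\[
(6-4y)(\bT^\bullet-\bT)-2y(1-y)\,\partial_y\bT=\frac{4y}{x}\,H\,\bT^\bullet.
\]
This is \eqref{eq:tri-bd} with its last term moved to the left.\qed

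\section{Comments and perspectives}

Nothing in this section is needed for the proofs above.

\paragraph{Recovering Tutte's formula.}
Setting $y=Y$ in \eqref{eq:sq-quad} itself gives $H=R^2$, where $R=\fQ'/2$ and $H$ is as in Section \ref{sec:quad-bd}. Equation \eqref{eq:quad} then becomes the Catalan equation $R=x+3R^2$, from which one reads off the formula of \cite{Tut63}:
\[
Q_n=\frac{2\cdot3^{n-2}}{n(n-1)}\binom{2n-4}{n-2}.
\]

\paragraph{The KP equations.}
Contat compares her equations with two others that come from the KP hierarchy \cite{GJ,CC} and were proved bijectively by Louf \cite{Lou}. She leaves the link between them open. Both turn out to follow from the same substitution. For quadrangulations, \eqref{eq:poly-quad} and $R=x+3R^2$ give $2\fQ^\bullet-3\fQ=R^2$. Moreover $\fQ^\bullet-\fQ=H/Y=R(R-2R^2)=(x+3R^2)(x+R^2)$, so that
\[
\fQ^\bullet-\fQ=x^2+4x(2\fQ^\bullet-3\fQ)+3(2\fQ^\bullet-3\fQ)^2.
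\]
For triangulations, evaluating \eqref{eq:sq-tri} and its $y$-derivative at $Y$ gives $(Y-1)^2=4Y^3H$ and $Y-1=2Y^2(x+4H)$. Hence $H/Y=(x+4H)^2$, which by \eqref{eq:tri} reads
\[
\fT^\bullet-\fT=(x+6\fT^\bullet-8\fT)^2.
\]

\paragraph{Limits of the method.}
Our proof is not bijective, so it does not address Contat's question of interpreting her decomposition directly on maps. Nor have we treated her recursions for two boundaries. For faces of larger degree, the analogue of \eqref{eq:dx-quad} is no longer linear in $y$, and one would have to work with several roots at once.

\end{document}
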